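\documentclass{amsart}

\usepackage{amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title{Finite generation thresholds for Cox rings of toric hypersurfaces}
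\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25; Secondary 14C20, 14E30}
\keywords{Cox rings, Mori dream spaces, hypersurfaces in toric varieties}

\begin{document}

\begin{abstract}
Herrera, Laface and Ugaglia found a presentation for the Cox ring of an ample hypersurface in a toric variety under two hypotheses: the irrelevant locus has only one component of codimension two, and the coefficients of the equation along it cut out the expected codimension. We prove that, for very general hypersurfaces in smooth toric varieties, both hypotheses are necessary for finite generation, provided that the component comes from an extremal ray and the hypersurface is sufficiently positive off that ray. The degree on the ray and the Picard rank are arbitrary. In Picard rank two we decide finite generation in every ample degree when the ambient variety is Fano or a $\PP^1$-bundle, and outside an explicit finite set of degrees in general.
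\end{abstract}

\maketitle

\section*{Introduction}
The ground field $\K$ is algebraically closed, uncountable and of characteristic $0$.

Hausen~\cite{hau} and Artebani--Laface~\cite{al} gave conditions under which the Cox ring of a subvariety is a quotient of the ambient one. Herrera, Laface and Ugaglia~\cite{hlu} described it, in much greater generality, as an intersection of localizations of such a quotient, and gave an algorithm that stops exactly when this intersection is finitely generated. Here we ask when that happens for hypersurfaces in toric varieties.

Let $\PP$ be a smooth projective toric variety of dimension $n$, with Cox ring $P=\K[T_1,\dots,T_r]$ and invariant prime divisors $D_1,\dots,D_r$. Let $H$ be an ample divisor and let $X\in|H|$ be defined by a very general $f\in P_H$. \emph{We always assume that $n\geq4$, or that $n=3$ and $H+K_\PP$ is nef.} A \emph{primitive collection} is a minimal set $J$ with $\bigcap_{j\in J}D_j=\emptyset$. Those with two elements, the \emph{primitive pairs}, correspond to the codimension-two components of the irrelevant locus. Let $\{1,2\}$ be a primitive pair, let $d$ be the multiplicity of $f$ along $V(T_1,T_2)$, and write $f=\sum_{i=0}^d(-1)^if_iT_1^{d-i}T_2^i$. Consider the conditions
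\begin{enumerate}
\item[(U)] $\{1,2\}$ is the only primitive pair;
\item[(C)] $V(T_1,T_2,f_0,\dots,f_d)\subseteq\K^r$ has codimension $d+3$.
\end{enumerate}
By~\cite[Thm.~2]{hlu}, if both hold then the Cox ring of $X$ is
\begin{equation}\label{eq:pres}
\cR(X)\simeq
\frac{P[S_1,\dots,S_d]}{\langle f_i+T_1S_i+T_2S_{i+1}\ :\ 0\leq i\leq d\rangle},
\qquad S_0=S_{d+1}=0.
\end{equation}

Our first result is a converse. The primitive relation of $\{1,2\}$ is a curve class $\beta$ with $D_1\cdot\beta=D_2\cdot\beta=1$ and $D_j\cdot\beta\leq0$ for $j\geq3$, see~\cite{bat}. We call the pair \emph{extremal} if $\beta$ spans an extremal ray of the Mori cone. Set
\[
 c:=\min_J\ \#\{j\in J\ :\ D_j\cdot\beta=0\},
\]
where $J$ runs over the primitive collections disjoint from $\{1,2\}$. Such collections exist, since the disconnected set $D_1\cup D_2$ does not contain the support of an ample divisor.

\begin{introthm}\label{thm:main}
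Let $\{1,2\}$ be an extremal primitive pair of $\PP$. There is an integer $k_0$, depending only on $\PP$, with the following property. If $H\cdot C\geq k_0$ for every invariant curve $C$ whose class is not $\beta$, then for very general $X\in|H|$ the following are equivalent:
\begin{enumerate}
\item $\cR(X)$ is finitely generated;
\item {\rm(U)} and {\rm(C)} hold, so that $\cR(X)$ is the complete intersection~\eqref{eq:pres};
\item {\rm(U)} holds and $H\cdot\beta<c$.
\end{enumerate}
\end{introthm}

Nothing is assumed on $H\cdot\beta$, which equals $d$ and can be any positive integer. So the theorem locates the exact value of $d$ at which finite generation is lost.

The closest earlier result is due to Ottem~\cite[Thm.~1.1]{ott}, who found this value for $\PP^1\times\PP^{n-1}$. Further sufficient conditions for finite generation are given in~\cite{ito,pis,dl,alu}. On the negative side, Artebani, Laface and Ugaglia~\cite{alu} show that certain configurations of two primitive pairs in a toric Fano variety give anticanonical hypersurfaces infinitely many birational automorphisms.

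In Picard rank two we can treat low degrees too. By Kleinschmidt's classification (\cite{kl}, \cite[Prop.~4.1]{hlu}), such a $\PP$ has a primitive pair exactly in the two cases below. We write $[a,b]$, with $a,b>0$, for the degree of $f$.

\begin{introthm}\label{thm:rk2}
Let $\PP$ have Picard rank two and let $X$ be very general of degree $[a,b]$.
\begin{enumerate}
\item Let $\PP$ be the scroll over $\PP^1$ with primitive collections $\{1,2\}$, $\{3,\dots,n+2\}$ and grading matrix
\[
\begin{bmatrix}1&1&-a_0&-a_1&\cdots&-a_{n-1}\\0&0&1&1&\cdots&1\end{bmatrix},
\qquad 0=a_0\leq a_1\leq\dots\leq a_{n-1}.
\]
Put $m_j:=\#\{i:a_i=j\}$ and $\delta(x):=a+bx-b\sum_{i}\max\{x-a_i,0\}$. Call $[a,b]$ \emph{exceptional} if
\[
a\geq m_0,\qquad 2\leq b\leq2n-2,\qquad 0<\delta(j)<m_j\ \text{ for some integer }j\geq1.
\]
If $[a,b]$ is not exceptional, then $\cR(X)$ is finitely generated if and only if $a<m_0$ or $b=1$.
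\item Let $\PP$ be the $\PP^1$-bundle over $\PP^{n-1}$ with primitive collections $\{1,\dots,n\}$, $\{n+1,n+2\}$ and grading matrix
\[
\begin{bmatrix}1&\cdots&1&0&-a_1\\0&\cdots&0&1&1\end{bmatrix},
\qquad a_1\geq1.
\]
Then $\cR(X)$ is finitely generated if and only if $b\leq n-1$.
\end{enumerate}
\end{introthm}

The ranges $a<m_0$ and $b\leq n-1$ are those of~\cite[Cor.~3]{hlu}, and the new assertion is the failure of finite generation beyond them. Part (2) contains the quartic surface blown up at a point~\cite[Prop.~6.3]{al} and the case left open in~\cite[Rem.~4.2]{hlu}. A given scroll has only finitely many exceptional degrees, and none if its positive $a_i$ are pairwise distinct. This yields the following.

\begin{introcor}\label{cor:fano}
Let $\PP$ be a smooth toric Fano variety of Picard rank two and dimension $n\geq4$. A very general ample hypersurface $X\subseteq\PP$ has finitely generated Cox ring if and only if $\PP$ has no primitive pair, or {\rm(C)} holds, or $\PP$ is a scroll over $\PP^1$ and $X$ is linear on the fibers. Without the Fano assumption, the same is true in all but finitely many degrees.
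\end{introcor}

The last statement cannot be extended to all degrees: Example~\ref{ex:dp} gives, for every $n\geq4$, an exceptional degree with finitely generated Cox ring. We do not decide the other exceptional degrees. We also do not treat singular ambient varieties or non-extremal pairs, and we do not compute $k_0$ in higher Picard rank.

The main tool is an obstruction that requires no knowledge of the cones of divisors of $X$. If $\cR(X)$ is finitely generated, a certain Jacobian determinant lies outside $\langle T_1,T_2\rangle$; this is a variant of the socle theorem of Scheja and Storch~\cite{ss}. Differentiation with respect to the coefficients of $f$ shows that it lies inside. The use of vector fields on the universal hypersurface and of kernel bundles goes back to the variational arguments of Ein, Green and Voisin~\cite{ein,gre,voi}. For scrolls in low degree we extend instead Ottem's degeneration to a projective bundle over an elliptic curve.

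Section~\ref{sec:jac} deals with the Jacobian, and Section~\ref{sec:crit} turns it into a criterion for non-finite generation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof1}, and Theorem~\ref{thm:rk2} and Corollary~\ref{cor:fano} in Section~\ref{sec:proof2}. Section~\ref{sec:app} contains an application and two examples.

\section{Cox rings and Jacobians}\label{sec:jac}

\subsection{Characteristic Spaces}
Let $\Sigma$ be the simplicial complex on $\{1,\dots,r\}$ whose faces are the sets $\sigma$ with $\bigcap_{i\in\sigma}D_i\neq\emptyset$. It is the boundary complex of a simplicial $n$-polytope. For a set $I$ of vertices, $\Sigma_I$ is the full subcomplex on $I$ and $D_I:=\sum_{i\in I}D_i$. Write $f=\sum_mc_mT^m$, summing over all monomials of $P_H$. Since $H$ is ample, $\{i:m_i=0\}$ is a face for each such monomial. Since $f$ is very general, we may assume that the $c_m$ are algebraically independent over $\mathbb Q$.

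The hypersurface $X$ is smooth, and $\Pic(\PP)\to\Pic(X)$ is an isomorphism by the Lefschetz theorem if $n\geq4$ and by~\cite[Thm.~1]{rs} if $n=3$. Let $\widehat\PP\subseteq\K^r$ be the complement of the irrelevant locus and let $\widehat X:=V(f)\cap\widehat\PP$. Then $\widehat X$ is smooth and irreducible of dimension $r-1$, and
\[
R:=\cR(X)=\Gamma(\widehat X,\cO)
\]
is a normal domain. If $R$ is finitely generated, then $\widehat X$ is open in $\Spec R$ and its complement has codimension at least two~\cite[Con.~1.6.3.1]{adhl}.

\subsection{Linking Sets}
Until the end of Section~\ref{sec:crit} we fix a primitive pair $\{p,q\}$, not necessarily extremal, and put $s:=T_p$, $t:=T_q$. These functions have no common zero on $\widehat\PP$. We say that a set $J$ of vertices, disjoint from $\{p,q\}$, \emph{links} the pair if, for every face $\sigma$, the vertices $p$ and $q$ lie in the same connected component of $\Sigma_{\{p,q\}\cup(J\setminus\sigma)}$.

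\begin{remark}\label{rem:link}
If $\{p,q\}$ is the only primitive pair, it is linked by every primitive collection $J$ disjoint from it. Indeed $J\setminus\sigma$ is nonempty, and each of its elements is adjacent to both $p$ and $q$.
\end{remark}

\begin{lemma}\label{lem:link}
Suppose that $J$ links $\{p,q\}$, and let $P_0:=\K[T_i:i\notin J\cup\{p,q\}]$. Then no nonzero element of $P_0$ has image in $\langle s,t\rangle R$.
\end{lemma}

\begin{proof}
The $P$-module $H^1(\widehat\PP,\cO)=\bigoplus_{L\in\Pic(\PP)}H^1(\PP,L)$ is $\mathbb Z^r$-graded. The \v Cech complex of the invariant affine cover identifies its piece of degree $u$ with the reduced cohomology $\widetilde H^0(\Sigma_{\nu(u)},\K)$, where $\nu(u):=\{i:u_i<0\}$, see~\cite[Thm.~9.1.3]{cls}. Under this identification, multiplication by a monomial is restriction to a subcomplex.

Let $\eta\in H^1(\widehat\PP,\cO)$ be the class of the Koszul extension $0\to\cO\to\cO^2\to\cO\to0$ given by $s,t$. It has degree $-e_p-e_q$ and annihilator $\langle s,t\rangle P$, and its restriction to $\widehat X$ has annihilator $\langle s,t\rangle R$. Suppose that $0\neq h\in P_0$ maps into $\langle s,t\rangle R$. Then $h\eta$ restricts to zero on $\widehat X$, so $h\eta=f\zeta$ for some $\zeta\in H^1(\widehat\PP,\cO)$.

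Let $T^v$ be a monomial of $h$ and put $u:=v-e_p-e_q$, so that $\nu(u)=\{p,q\}$. The component of $h\eta$ of degree $u$ is nonzero. That of $f\zeta$ is $\sum_mc_mT^m\zeta_{u-m}$. For the face $\sigma=\{i:m_i=0\}$ we have $\nu(u-m)\supseteq\{p,q\}\cup(J\setminus\sigma)$. Thus $p$ and $q$ are connected in $\Sigma_{\nu(u-m)}$, and $T^m\zeta_{u-m}=0$ for every $m$. This is a contradiction.
\end{proof}

\subsection{Jacobians}
Let $J$ link $\{p,q\}$, and denote the variables indexed by $J$ by $x_0,\dots,x_N$. For $g_1,\dots,g_N\in R$ set
\[
\{g_1,\dots,g_N\}:=\det\frac{\partial(f,g_1,\dots,g_N)}{\partial(x_0,\dots,x_N)}\bigg|_{\widehat X}\in R.
\]
The determinant is computed with local extensions of the $g_i$ to $\widehat\PP$, and its restriction to $\widehat X$ does not depend on them.

\begin{proposition}\label{prop:jac}
If $R$ is finitely generated, then $\{g_1,\dots,g_N\}\notin\langle s,t\rangle R$ for some $g_1,\dots,g_N\in R$.
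\end{proposition}

\begin{proof}
By Lemma~\ref{lem:link}, some minimal prime $\mathfrak p$ of $\langle s,t\rangle R$ satisfies $\mathfrak p\cap P_0=0$. Its height is at most two by Krull's theorem, and at least two because $\mathfrak p\notin\widehat X$. So $R/\mathfrak p$ has transcendence degree $r-3$ over $\K$, and $N$ over $P_0$. Choose $g_1,\dots,g_N\in R$ lifting a transcendence basis over $P_0$, and let $\Delta:=\{g_1,\dots,g_N\}$.

The functions $s,t,g_1,\dots,g_N$ and the variables of $P_0$ define a morphism $\varphi\colon\Spec R\to\mathbb A^{r-1}$. It maps $\mathfrak p$ to the generic point of $V(s,t)$ and is quasi-finite at $\mathfrak p$. In particular it is dominant and generically finite. On $\widehat X$, the pullback of the standard volume form is $\pm\Delta$ times the Poincar\'e residue of $dT_1\wedge\dots\wedge dT_r/f$, and this residue vanishes nowhere. Hence $\operatorname{div}(\Delta)$ is the ramification divisor of $\varphi$.

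Let $O$ be the local ring of $\mathbb A^{r-1}$ at $\varphi(\mathfrak p)$; its maximal ideal is $\langle s,t\rangle$. Let $O'$ be its integral closure in the fraction field of $R$. This is a finite free $O$-module, being normal of dimension two. By Zariski's main theorem $R_{\mathfrak p}=O'_{\mathfrak m}$ for a maximal ideal $\mathfrak m$. The inverse different $\mathfrak C:=\{x:\Tr(xO')\subseteq O\}$ satisfies $\mathfrak C_{\mathfrak m}=\Delta^{-1}R_{\mathfrak p}$, since both sides are reflexive and they agree in codimension one.

Suppose that $\Delta=su+tv$ with $u,v\in R$. Then there is $\varepsilon\in O'\setminus\mathfrak m$ with $\varepsilon u/\Delta,\ \varepsilon v/\Delta\in\mathfrak C$. After multiplying $\varepsilon$ by an element of $O'$, we may assume that it is $1$ modulo $\mathfrak m$ and $0$ modulo the other maximal ideals. We get
\[
\Tr(\varepsilon)=s\Tr(\varepsilon u/\Delta)+t\Tr(\varepsilon v/\Delta)\in\langle s,t\rangle O.
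\]
But $\varepsilon$ acts unipotently on the factor of $O'/\langle s,t\rangle$ at $\mathfrak m$ and nilpotently on the other factors. So $\Tr(\varepsilon)$ is congruent to a positive integer modulo $\langle s,t\rangle$, a contradiction in characteristic $0$.
\end{proof}

\section{Main criterion}\label{sec:crit}

We now use the algebraic independence of the coefficients of $f$.

\begin{construction}\label{con:der}
For each monomial $T^m\in P_H$ choose a derivation $\theta_m$ of the field $\K$ with $\theta_m(c_m)=1$ and $\theta_m(c_{m'})=0$ for $m'\neq m$. Extend it to $P$ and to its localizations by $\theta_m(T_i)=0$. Then $\theta_m(f)=T^m$. Put $\partial_j:=\partial/\partial x_j$ and consider the free module
\[
E:=P\partial_0\oplus\dots\oplus P\partial_N\oplus(P\otimes_\K P_H).
\]
Its elements act as derivations of $\cO_{\widehat\PP}$, with $1\otimes T^m$ acting as $\theta_m$. Let $\iota\colon\bigwedge^{k+1}E\to\bigwedge^kE$ be the contraction with the $P$-linear form $v\mapsto v(f)$, and set
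\[
Z:=\ker\big(\iota|_{\bigwedge^NE}\big),\qquad
\pi:=\iota(\partial_0\wedge\dots\wedge\partial_N)\in Z.
\]
\end{construction}

\begin{theorem}\label{thm:crit}
If $J$ links $\{p,q\}$ and $\pi\in sZ+tZ$, then $\cR(X)$ is not finitely generated.
\end{theorem}

\begin{proof}
An element $\alpha\in\bigwedge^NE$ acts on $N$-tuples of local functions on $\widehat\PP$, by the rule
\[
(v_1\wedge\dots\wedge v_N)(g_1,\dots,g_N)=\det(v_i(g_k)).
\]
The Leibniz rule gives
\[
\alpha(fh,g_2,\dots,g_N)=f\,\alpha(h,g_2,\dots,g_N)+h\,(\iota\alpha)(g_2,\dots,g_N).
\]
So, for $\alpha\in Z$, the restriction of $\alpha(g_1,\dots,g_N)$ to $\widehat X$ depends only on the restrictions of the $g_i$. By gluing, $\alpha$ defines a map $R^N\to R$. The map defined by $\pi$ is $\{g_1,\dots,g_N\}$. If $\pi\in sZ+tZ$, all its values lie in $\langle s,t\rangle R$, and Proposition~\ref{prop:jac} applies.
\end{proof}

The hypothesis on $\pi$ follows from a vanishing statement on $\PP$. Recall that nef divisors on $\PP$ are base point free. Given a decomposition $H=H_1+\dots+H_l$ into nef divisors, put
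\begin{equation}\label{eq:M}
V:=\bigotimes_{i=1}^lH^0(\PP,H_i),\qquad M:=\ker\big(V\otimes\cO_\PP\to\cO_\PP(H)\big).
\end{equation}

\begin{corollary}\label{cor:crit}
Suppose that $J$ links $\{p,q\}$ and that, for all $j\geq0$ and all $I\subseteq J$ with $\#I=j+1$,
\[
H^1\Big(\PP,\ {\textstyle\bigwedge^j}M\otimes\cO(H-D_I-D_p-D_q)\Big)=0.
\]
Then $\cR(X)$ is not finitely generated.
\end{corollary}

\begin{proof}
Let $\mathcal T$ be the kernel of the surjection $\bigoplus_{i\in J}\cO(D_i)\oplus(V\otimes\cO)\to\cO(H)$ given by the derivatives $\partial f/\partial T_i$ and by evaluation. It is an extension of $\bigoplus_{i\in J}\cO(D_i)$ by $M$. The element $\pi$ is a global section of $\mathcal G:=\bigwedge^N\mathcal T\otimes\cO(H-D_J)$. This bundle has a filtration with quotients $\bigwedge^jM\otimes\cO(H-D_I)$, so $H^1(\mathcal G(-D_p-D_q))=0$. The exact sequence
\[
0\to\mathcal G(-D_p-D_q)\to\mathcal G(-D_p)\oplus\mathcal G(-D_q)\xrightarrow{(s,t)}\mathcal G\to0
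\]
gives $\pi=s\alpha+t\alpha'$, with $\alpha,\alpha'$ sections of twists of $\bigwedge^N\mathcal T$. In Cox coordinates these are elements of $\bigwedge^N\big(\bigoplus_jP\partial_j\oplus(P\otimes V)\big)$ killed by contraction. The multiplication map $V\to P_H$ sends them into $Z$, and we conclude by Theorem~\ref{thm:crit}.
\end{proof}

\begin{remark}\label{rem:filt}
For a nef divisor $L$ let $M_L:=\ker(H^0(L)\otimes\cO\to\cO(L))$. Evaluate the factors of $V$ one at a time, from the last to the first. This filters $M$ with quotients
\[
H^0(H_1)\otimes\dots\otimes H^0(H_{i-1})\otimes M_{H_i}\otimes\cO(H_{i+1}+\dots+H_l),\qquad1\leq i\leq l,
\]
so that only one copy of $M_{H_1}$ occurs. Hence $\bigwedge^jM$ has a filtration whose quotients are direct summands of bundles
\begin{equation}\label{eq:pieces}
{\textstyle\bigwedge^{j-k}}M_{H_1}\otimes M_{H_{i_1}}\otimes\dots\otimes M_{H_{i_k}}\otimes\cO(L),
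\end{equation}
where $0\leq k\leq j$, the indices $i_1,\dots,i_k$ are at least $2$, and $L$ is a nonnegative combination of $H_2,\dots,H_l$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

Let $\{1,2\}$ be extremal, let $\psi\colon\PP\to Y$ be the toric contraction of the ray of $\beta$, and let $A$ be the pullback of an ample Cartier divisor of $Y$. By Reid's description of toric contractions (\cite{reid}, \cite[\S15.4]{cls}), the union of the positive-dimensional fibers of $\psi$ is
\[
G:=\bigcap_{j\in W}D_j,\qquad W:=\{j:D_j\cdot\beta<0\},
\]
with $G=\PP$ if $W$ is empty. The fibers have dimension at most one, because $D_1$ and $D_2$ are disjoint and $\psi$-ample. A contracted invariant curve $C$ meets both $D_1$ and $D_2$, hence lies in neither. So it has class $\beta$, and its normal bundle is a sum of line bundles $\cO_C(D_j)$ of nonpositive degree. Two such curves are disjoint, since only one invariant curve through a fixed point of $D_i$ is not contained in $D_i$. Thus the fiber over a fixed point of $Y$ is, as a set, a point or one such curve.

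\begin{lemma}\label{lem:codim}
One has $d=H\cdot\beta$. If $d<c$, then {\rm(C)} holds.
\end{lemma}

\begin{proof}
A monomial $T^m\in P_H$ satisfies $m_1+m_2\geq H\cdot\beta$, with equality exactly when $m_j=0$ for all $j\in W$. Such monomials exist because $|H|$ has no base points on $G$. So $d=H\cdot\beta$.

Let $\bar f_i:=f_i|_{T_1=T_2=0}$. It is a general combination of the monomials $T^u$ in $T_3,\dots,T_r$ with $T_1^{d-i}T_2^iT^u\in P_H$, and different $\bar f_i$ have independent coefficients. A component of the common zero set of these monomials has the form $V(T_j:j\in S)$, where $D_j\cdot\beta=0$ for all $j\in S$.

Suppose that $S\cup W$ is a face. Take a fixed point of $G\cap\bigcap_{j\in S}D_j$ and the contracted curve $C$ through it. Then $C\subseteq D_j$ for all $j\in S\cup W$. As $H^0(\PP,H)\to H^0(C,H)$ is surjective, some monomial $T_1^{d-i}T_2^iT^u\in P_H$ does not vanish identically on $C$, contradicting the choice of $S$. Therefore $S\cup W$ contains a primitive collection, and $\#S\geq c\geq d+1$.

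So the $\bar f_i$ are general members of $d+1$ linear systems whose base loci have codimension at least $d+1$. They vanish at the origin, since no monomial in $T_1,T_2$ has ample degree. Hence they cut out a set of codimension $d+1$.
\end{proof}

Next we need a uniform form of Serre vanishing.

\begin{lemma}\label{lem:serre}
Let $\mathcal F$ be a torus-equivariant vector bundle on $\PP$. For all sufficiently large $k$ the following holds. If $L$ is nef, and on every contracted invariant curve all summands of $\mathcal F(L)$ have degree at least $-1$, then $H^1(\PP,\mathcal F(L+kA))=0$.
\end{lemma}

\begin{proof}
Let $A_1=A,A_2,\dots,A_e$ generate the monoid of nef classes. The $\mathbb N^e$-graded module
\[
B:=\bigoplus_{u\in\mathbb N^e}H^1\big(\PP,\mathcal F({\textstyle\sum}u_iA_i)\big)
\]
is finitely generated over $Q:=\Sym\big(\bigoplus_iH^0(A_i)\big)$. Indeed, the relative spectrum of $\Sym\big(\bigoplus_i\cO(A_i)\big)$ is closed in $\PP\times\Spec Q$, hence proper over $\Spec Q$. The submodule $B'$ of elements killed by a power of $H^0(A_1)$ is then finitely generated. So, for $k$ large, it vanishes in all degrees with $u_1\geq k$.

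Let $L$ be as in the statement and let $C$ be a contracted invariant curve. Since $N_C^\vee$ is globally generated, $H^1(C,\mathcal F(L)\otimes\Sym^iN_C^\vee)=0$ for all $i\geq0$. By the theorem on formal functions, $R^1\psi_*\mathcal F(L)$ vanishes at the fixed points of $Y$. Its support is closed and invariant, so it is zero. The Leray spectral sequence and Serre vanishing give $H^1(\mathcal F(L+iA))=0$ for $i\gg0$. Thus $H^1(\mathcal F(L+kA))$ is a graded piece of $B'$ with $u_1\geq k$, and it vanishes.
\end{proof}

\begin{proposition}\label{prop:van}
There is $k_0$ such that every $H$ as in Theorem~\ref{thm:main} has a decomposition into nef divisors for which the bundle $M$ of~\eqref{eq:M} satisfies
\[
H^1\Big(\PP,\ {\textstyle\bigwedge^j}M\otimes\cO(H-D_S)\Big)=0
\]
whenever $0\leq j\leq r$, $S\subseteq\{1,\dots,r\}$ and
\begin{equation}\label{eq:ineq}
d-\min\{j,d\}-D_S\cdot\beta\geq-1.
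\end{equation}
\end{proposition}

\begin{proof}
Write $H$ as a sum of the generators $A_i$. If $d\leq r$, at most $r$ summands are positive on $\beta$; collect them into $H_1$ and let $H_2,\dots,H_l$ be the others. If $d>r$, let $H_1,\dots,H_l$ be the summands themselves. In both cases the $H_i$ belong to a finite set independent of $H$. Therefore so do the bundles
\[
\mathcal F={\textstyle\bigwedge^{j-h}}M_{H_1}\otimes M_{H_{i_1}}\otimes\dots\otimes M_{H_{i_h}}\otimes\cO(-D_S),\qquad i_1,\dots,i_h\geq2.
\]
Choose $k$ as in Lemma~\ref{lem:serre} for all of them, and set $k_0:=k\max_CA\cdot C$, where $C$ runs over the invariant curves. Then $H-kA$ is nef.

Let $C$ be a contracted invariant curve. The maps $H^0(\PP,H_i)\to H^0(C,H_i)$ are surjective, so $M_{H_i}|_C$ is the sum of $H_i\cdot\beta$ copies of $\cO(-1)$ and a trivial bundle. By the choice of the decomposition, all summands of $\mathcal F|_C$ have degree at least $-\min\{j,d\}-D_S\cdot\beta$. By~\eqref{eq:ineq}, Lemma~\ref{lem:serre} applies to $L+H-kA$ for every nef $L$, and gives $H^1(\mathcal F(L+H))=0$. The statement follows from Remark~\ref{rem:filt}.
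\end{proof}

The last ingredient handles the failure of (U).

\begin{lemma}\label{lem:pairs}
If {\rm(U)} fails, there are a primitive pair $\{p,q\}$ and an index $e\in\{1,2\}\setminus\{p,q\}$ such that $\{1,\dots,r\}\setminus\{p,q,e\}$ links $\{p,q\}$.
\end{lemma}

\begin{proof}
For each face $\sigma$ disjoint from $\{p,q,e\}$ we must find a path from $p$ to $q$ avoiding $\sigma\cup\{e\}$. Recall that the graph of a simplicial polytope of dimension at least two stays connected when the vertices of a proper face are removed. After exchanging $1$ and $2$, we may assume that some primitive pair does not contain $2$.

Suppose that any two neighbors of the vertex $2$ are adjacent. Take for $\{p,q\}$ a primitive pair not containing $2$, and $e=2$. A shortest path from $p$ to $q$ avoiding $\sigma$ does not pass through $2$.

Otherwise take for $p,q$ two nonadjacent neighbors of $2$, and $e=1$. If $2\notin\sigma$, use the path $p,2,q$. If $2\in\sigma$, then $\sigma\setminus\{2\}$ is a face of the link of $2$ in $\Sigma$. This complex is the boundary of a simplicial $(n-1)$-polytope, and it contains $p$ and $q$ but not $1$. So it contains the required path.
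\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:codim} gives $(3)\Rightarrow(2)$, and~\cite[Thm.~2]{hlu} gives $(2)\Rightarrow(1)$. Take $k_0$ from Proposition~\ref{prop:van} and assume that (3) fails. By Corollary~\ref{cor:crit}, it is enough to find a primitive pair $\{p,q\}$ and a linking set $J$ such that~\eqref{eq:ineq} holds for $S=I\cup\{p,q\}$, for all $I\subseteq J$ with $\#I=j+1$.

If (U) fails, use Lemma~\ref{lem:pairs}. Then $S$ contains at most one of $1,2$. So $D_S\cdot\beta\leq1$, which implies~\eqref{eq:ineq}.

If (U) holds and $d\geq c$, take $\{p,q\}=\{1,2\}$ and a primitive collection $J$ realizing $c$. It links the pair by Remark~\ref{rem:link}. At most $d$ indices $i\in I$ have $D_i\cdot\beta=0$, and the others have $D_i\cdot\beta\leq-1$. Hence $D_S\cdot\beta\leq2-(j+1-d)$, that is, $d-j-D_S\cdot\beta\geq-1$. Again~\eqref{eq:ineq} holds.
\end{proof}

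\section{Proof of Theorem~\ref{thm:rk2}}\label{sec:proof2}

In both cases of Theorem~\ref{thm:rk2} there is exactly one primitive pair, and it is extremal. Throughout this section $J$ is the other primitive collection. It links the pair by Remark~\ref{rem:link}, and $N=n-1$. For $\PP^1$-bundles the decomposition of $\pi$ can be written down.

\begin{proposition}\label{prop:bundle}
In case {\rm(2)}, if $b\geq n$ then $\cR(X)$ is not finitely generated.
\end{proposition}

\begin{proof}
Put $s=T_{n+1}$ and $t=T_{n+2}$. Then $f=\sum_{i=0}^bh_is^{b-i}t^i$, where $h_i$ is a form of degree $a+ia_1$ in $x_0,\dots,x_N$. We have
\[
s\,\partial_jf=s^{b+1}\partial_jh_0+t\sum_{i=1}^b(\partial_jh_i)\,s^{b-i+1}t^{i-1}.
\]
Since $a_1\geq1$, the degree of $\partial_jh_i$ is at least that of $h_{i-1}$. So the last sum lies in the ideal generated by $P_H$, and equals $\Phi_j(f)$ for some $\Phi_j\in P\otimes P_H\subseteq E$. The elements $w_j:=s\partial_j-t\Phi_j$ satisfy $w_j(f)=s^{b+1}\partial_jh_0$. Therefore
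\[
\iota(w_0\wedge\dots\wedge w_N)=s^{b+1}\alpha
\]
for some $\alpha\in\bigwedge^NE$, and $\alpha\in Z$ because $\iota^2=0$. The left-hand side is congruent to $s^n\pi$ modulo $t$. As $\bigwedge^NE$ is free, it follows that $\pi=s^{b+1-n}\alpha+t\alpha'$ for some $\alpha'$. Applying $\iota$ shows that $\alpha'\in Z$. Since $b+1-n\geq1$, Theorem~\ref{thm:crit} applies.
\end{proof}

We turn to case (1). Here $\PP=\PP(\mathcal E)$ is the bundle of rank-one quotients of $\mathcal E=\bigoplus_i\cO_{\PP^1}(a_i)$. Let $F$ be the class of a fiber and $\xi$ the tautological class, so that $H=aF+b\xi$ and $D_{i+3}\sim\xi-a_iF$.

\begin{proposition}\label{prop:high}
In case {\rm(1)}, if $a\geq m_0$ and $b\geq2n-1$ then $\cR(X)$ is not finitely generated.
\end{proposition}

\begin{proof}
We apply Corollary~\ref{cor:crit} with $H_1=aF$ and $H_2=\dots=H_{b+1}=\xi$. The bundle $M_{aF}$ is a sum of copies of $\cO(-F)$. The bundle $M_\xi$ is an extension of $\mathcal K:=\ker(\mathcal E\otimes\cO_\PP\to\cO(\xi))$ by such a sum. If $I\subseteq J$ has $j+1$ elements, then $-D_I\sim uF-(j+1)\xi$ with $u\geq j+1-m_0\geq j+1-a$. By~\eqref{eq:pieces}, it suffices to prove that $H^1(\mathcal K^{\otimes i}(vF+e\xi))=0$ for
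\[
i\leq j\leq n-1,\qquad v\geq a+u-2-j\geq-1,\qquad e\geq b-j-1\geq j.
\]
The Koszul complex resolves $\mathcal K$ by the bundles $\bigwedge^{k+2}\mathcal E\otimes\cO(-(k+1)\xi)$, $k\geq0$. Taking tensor products, $\mathcal K^{\otimes i}(vF+e\xi)$ has a finite resolution whose $k$-th term is a sum of line bundles $\cO(v'F+e'\xi)$ with $v'\geq-1$ and $e'\geq-k$. We need $H^{k+1}$ of these to vanish. If $e'\geq0$, their cohomology is that of $\Sym^{e'}\mathcal E\otimes\cO(v')$ on $\PP^1$, which vanishes in positive degrees. If $-n<e'<0$, they have no cohomology. If $e'\leq-n$, then $k+1>\dim\PP$.
\end{proof}

The next proof follows Ottem's argument for $\PP^1\times\PP^{n-1}$ in~\cite[\S5]{ott}. The additional steps are the choice of a subscroll and the construction of a semistable quotient of an unbalanced bundle.

\begin{proposition}\label{prop:low}
In case {\rm(1)}, suppose that $b\geq2$ and that no integer $j\geq0$ satisfies $0<\delta(j)<m_j$. Let $\mu$ be the positive zero of $\delta$. Then $D:=\xi-\mu F$ is nef but not semiample on $X$. In particular $\cR(X)$ is not finitely generated.
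\end{proposition}

\begin{proof}
On $x\geq0$ the function $\delta$ is concave, equals $a$ on $[0,a_1]$, and tends to $-\infty$. So it has a unique positive zero $\mu$, which is rational and greater than $a_1$. By hypothesis $m_j\leq\delta(j)$ for all integers $0\leq j<\mu$.

Let $\Gamma\to\PP^1$ be a cover of degree $b$ by an elliptic curve, let $\Lambda$ be the pullback of $\cO(1)$, and put $\mathcal V_j:=\bigoplus_{a_i\leq j}\Lambda^{a_i}$. We claim that for each integer $0\leq j<\mu$ there is an exact sequence
\[
0\to L^{-1}\to\mathcal V_j\to\mathcal Q_j\to0,
\]
where $L$ is a line bundle of degree $a$, and $\mathcal Q_j$ is a semistable vector bundle if $\rk\mathcal V_j\geq2$. For any such sequence,
\begin{equation}\label{eq:slope}
\deg\mathcal Q_j-bx\rk\mathcal Q_j=\delta(x)\qquad\text{for }j\leq x\leq j+1.
\end{equation}

We argue by induction, starting from $\mathcal V_{-1}=\mathcal Q_{-1}=0$ and any $L$. We may assume $m_j>0$. By~\eqref{eq:slope}, $\mathcal Q_{j-1}$ is torsion or semistable of slope greater than $bj$, so $\Hom(\mathcal Q_{j-1},\Lambda^j)=0$. Hence
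\[
\Hom(\mathcal V_{j-1},\Lambda^j)\to H^0(L\otimes\Lambda^j)
\]
is injective. By Riemann--Roch its cokernel has dimension $\delta(j)\geq m_j$. Choose $m_j$ general sections of $L\otimes\Lambda^j$; they are independent in this cokernel. Together with the previous map, they define $L^{-1}\to\mathcal V_j$, with a cokernel $\mathcal Q_j$ such that $\Hom(\mathcal Q_j,\Lambda^j)=0$. Each summand of $\mathcal V_j$ embeds in $\Lambda^j$, so $\Hom(\mathcal Q_j,\mathcal V_j)=0$.

Suppose that $\rk\mathcal V_j\geq2$. Then $L\otimes\Lambda^j$ has degree at least two and is base point free, so $\mathcal Q_j$ is locally free. Serre duality gives $\Ext^1(\mathcal V_j,\mathcal Q_j)=0$. Thus, in any family of bundles containing $\mathcal Q_j$, the nearby members are also quotients of $\mathcal V_j$. On $\Gamma$ there are semistable bundles of every rank and degree, and any two bundles of the same rank and degree lie in an irreducible family, since after a twist both are extensions of a line bundle by a trivial bundle~\cite{ati}. Semistability being open, we may replace $\mathcal Q_j$ by a semistable quotient, changing $L$ but not its degree. This proves the claim.

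For the last $j$ we obtain a semistable quotient $\mathcal Q$ of $\mathcal V:=\bigoplus_{a_i<\mu}\Lambda^{a_i}$, of slope $b\mu$ by~\eqref{eq:slope}. Since $\Ext^1(\mathcal V,\mathcal Q)=0$, we may twist $\mathcal Q$ by a very general element of $\Pic^0(\Gamma)$. Symmetric powers of $\mathcal Q$ are semistable~\cite[\S6.4]{laz}, and a semistable bundle of degree zero contains line subbundles of degree zero from only finitely many isomorphism classes. So we may assume that
\[
H^0(\Gamma,\Sym^k\mathcal Q\otimes\Lambda^{-k\mu})=0\qquad\text{for all }k>0\text{ with }k\mu\in\mathbb Z.
\]

Let $\PP':=\bigcap_{a_i\geq\mu}D_{i+3}$, a subscroll with $\Gamma\times_{\PP^1}\PP'=\PP(\mathcal V)$. The divisor $\PP(\mathcal Q)\subseteq\PP(\mathcal V)$ has class $\xi+L$, so its pushforward $X_0$ to $\PP'$ has class $aF+b\xi$. The pullback of $D$ to $\PP(\mathcal Q)$ is nef, because $\mathcal Q$ is semistable of slope $b\mu$~\cite[\S6.4]{laz}, and no multiple of it has sections. The same then holds on the integral divisor $X_1:=(X_0)_{\rm red}$. The sheaf $\cO_{X_0}$ is filtered by sheaves $\cO_{X_1}(-iX_1)$, and these embed in $\cO_{X_1}$ because $|X_1|$ is base point free. Hence $D$ is nef on $X_0$ and $H^0(X_0,kD)=0$ for all $k$ as above.

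Both properties pass to a very general member of $|aF+b\xi|$ on $\PP'$, and $X\cap\PP'$ is such a member. In particular $D$ is not semiample on $X$. A curve $C\subseteq X$ not contained in $\PP'$ satisfies $D_{i+3}\cdot C\geq0$ for some $i$ with $a_i\geq\mu$. Since $D\equiv D_{i+3}+(a_i-\mu)F$, we get $D\cdot C\geq0$. So $D$ is nef on $X$. If $\cR(X)$ were finitely generated, every nef divisor would be semiample~\cite{hk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rk2}]
In case (1) we have $d=a$ and $c=m_0$, and in case (2) we have $d=b$ and $c=n$. If $d<c$, the Cox ring is finitely generated by Lemma~\ref{lem:codim} and~\cite[Thm.~2]{hlu}. Together with Proposition~\ref{prop:bundle}, this proves (2).

In case (1), let $a\geq m_0$. If $b=1$, then $X$ is a projective bundle over $\PP^1$, hence toric. If $b\geq2n-1$, we use Proposition~\ref{prop:high}. If $2\leq b\leq2n-2$ and $[a,b]$ is not exceptional, we use Proposition~\ref{prop:low}, noting that $\delta(0)=a\geq m_0$.
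\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
If there is no primitive pair, then $\cR(X)=P/\langle f\rangle$ by~\cite{al} or~\cite[Thm.~1]{hlu}. Otherwise, (C) implies finite generation, and in non-exceptional degrees the rest of the statement follows from Theorem~\ref{thm:rk2} and Lemma~\ref{lem:codim}. In an exceptional degree $b$ is bounded, and $\delta(j)<m_j$ for one of the finitely many $j$ with $m_j>0$, which bounds $a$. Finally, a scroll is Fano exactly when $\sum_ia_i\leq1$. Then $m_j\leq1$ for all $j\geq1$, and no degree is exceptional.
\end{proof}

\section{Applications and examples}\label{sec:app}

For $\PP^1$-bundles of arbitrary Picard rank, the threshold is an invariant of the base.

\begin{corollary}
Let $\PP\to B$ be a toric $\PP^1$-bundle over a smooth projective toric variety of dimension at least three, and let $c(B)$ be the codimension of the irrelevant locus of $B$. Let $H$ have degree $d$ on the fibers, and degree at least $k_0$ on the other invariant curves. Then a very general $X\in|H|$ has finitely generated Cox ring if and only if $c(B)\geq\max\{3,d+1\}$.
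\end{corollary}

\begin{proof}
The primitive collections of $\PP$ are those of $B$ and the pair given by the two invariant sections. This pair is extremal, with $\beta$ the class of a fiber. So $c=c(B)$, and (U) means $c(B)\geq3$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The following examples show that neither (C) nor (U) is necessary for finite generation if the lower bound on the degrees in Theorem~\ref{thm:main} is dropped.

\begin{example}\label{ex:dp}
Let $n\geq4$, let $\PP$ be the scroll with $a_1=\dots=a_{n-1}=1$, and let $[a,b]=[1,2]$. Then $m_0=1$ and $\delta(1)=1<m_1$, so the degree is exceptional. Modulo $T_1,T_2$, both $f_0$ and $f_1$ are multiples of $T_3^2$, so (C) fails. By adjunction $-K_X=(n-1)(\xi-F)$. The divisors $D_4,\dots,D_{n+2}$ have class $\xi-F$ and meet on $X$ in a single point. Hence $-K_X$ is nef and big, and $\cR(X)$ is finitely generated by~\cite[Cor.~1.3.2]{bchm}. In the terminology of~\cite{jp}, $X$ is an almost del Pezzo manifold of degree one.
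\end{example}

\begin{example}
The toric fourfold of~\cite[Ex.~6.2]{hlu} is a fiber product of two $\PP^1$-bundles over $\PP^2$, so it has two extremal primitive pairs. The hypersurface studied there has degree one on both rulings and finitely generated Cox ring. By Theorem~\ref{thm:main}, finite generation fails for a very general hypersurface that still has degree one on one ruling, once its degrees on the other invariant curves are large.
\end{example}

\begin{thebibliography}{99}

\bibitem{al} M.~Artebani and A.~Laface, \emph{Hypersurfaces in Mori dream spaces}, J. Algebra \textbf{371} (2012), 26--37.

\bibitem{alu} M.~Artebani, A.~Laface and L.~Ugaglia, \emph{On Cox rings of Calabi--Yau hypersurfaces}, arXiv:2605.22184.

\bibitem{adhl} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox rings}, Cambridge Studies in Advanced Mathematics, vol.~144, Cambridge University Press, 2015.

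\bibitem{ati} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{bat} V.~V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem{bchm} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{cls} D.~A. Cox, J.~B. Little and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, American Mathematical Society, 2011.

\bibitem{dl} F.~A. Denisi and A.~Laface, \emph{Remarks on hypersurfaces in $\mathbf P^1\times Z$}, arXiv:2605.29515.

\bibitem{ein} L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem{gre} M.~L. Green, \emph{Griffiths' infinitesimal invariant and the Abel--Jacobi map}, J. Differential Geom. \textbf{29} (1989), 545--555.

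\bibitem{hau} J.~Hausen, \emph{Cox rings and combinatorics. II}, Mosc. Math. J. \textbf{8} (2008), 711--757.

\bibitem{hlu} C.~Herrera, A.~Laface and L.~Ugaglia, \emph{The Cox ring of an embedded variety}, arXiv:2411.17370.

\bibitem{hk} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem{ito} A.~Ito, \emph{Examples of Mori dream spaces with Picard number two}, Manuscripta Math. \textbf{145} (2014), 243--254.

\bibitem{jp} P.~Jahnke and T.~Peternell, \emph{Almost del Pezzo manifolds}, Adv. Geom. \textbf{8} (2008), 387--411.

\bibitem{kl} P.~Kleinschmidt, \emph{A classification of toric varieties with few generators}, Aequationes Math. \textbf{35} (1988), 254--266.

\bibitem{laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry. II}, Springer, 2004.

\bibitem{ott} J.~C. Ottem, \emph{Birational geometry of hypersurfaces in products of projective spaces}, Math. Z. \textbf{280} (2015), 135--148.

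\bibitem{pis} A.~Pollock, A.~Ito and B.~Szendr\H{o}i, \emph{On the Cox rings of some hypersurfaces}, arXiv:2504.07591.

\bibitem{rs} G.~V. Ravindra and V.~Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra \textbf{322} (2009), 3373--3391.

\bibitem{reid} M.~Reid, \emph{Decomposition of toric morphisms}, Arithmetic and geometry, Vol.~II, Progr. Math., vol.~36, Birkh\"auser, 1983, 395--418.

\bibitem{ss} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem{voi} C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213.

\end{thebibliography}

\end{document}
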